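\documentclass[aps,prd,10pt,onecolumn,notitlepage,nofootinbib,eqsecnum,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mc}{\mathcal}
\newcommand{\va}{\bm a}
\newcommand{\vk}{\bm k}
\newcommand{\vl}{\bm l}
\newcommand{\vq}{\bm q}
\newcommand{\vp}{\bm p}
\newcommand{\vel}{\bm\ell}
\newcommand{\PV}{\mathrm{PV}}

\begin{document}

\title{Gravitational Compton scattering off generic compact objects\\ through order $G^2$ and to all orders in spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the classical amplitude for a long-wavelength gravitational wave to scatter off a spinning compact body with arbitrary spin-induced multipole coefficients $C_n$, through second order in Newton's constant $G$ and to all orders in spin. Earlier results for such bodies at order $G^2$ stop at fourth order in spin. The body is described by an effective worldline action, and the answer is written in terms of the generating function $F(x)=\sum_n C_nx^n/n!$. At order $G$ we obtain closed forms without spurious poles for both helicity configurations, up to the contact terms that represent couplings quadratic in the curvature. At order $G^2$ we show that the logarithm of the $S$-matrix is a sum of two terms: the tree amplitude multiplied by $2\pi GM\omega$, and one integral over a circle of a product of two generating functions. This holds at every scattering angle and for every spin orientation. For Kerr multipoles the integral is a series of Bessel functions. We deduce that the helicity-reversing part of the logarithm vanishes at order $G^2$ if and only if all $C_n=1$ and the helicity-reversing contact terms vanish. The formulas reproduce the known cubic-in-spin tree amplitudes, the $\ell=2$ phase shift of black hole perturbation theory through linear order in spin, and the eikonal phase through fourth order in spin.
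\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from a compact binary carry information about the structure of its members. For a rotating body, much of this information lies in the multipole moments that the rotation induces. The $2^n$-pole moment has size $C_nMa^n$, where $M$ is the mass, $Ma$ is the spin, and $C_n$ is a number that depends on what the body is made of. A black hole has $C_n=1$ for all $n$, while a neutron star does not. In an effective worldline theory the $C_n$ are Wilson coefficients in the action of a point particle \cite{Porto,LeviSteinhoff}.

A convenient observable for such a theory is the amplitude for one gravitational wave to scatter off one body, the classical gravitational Compton amplitude. It is gauge invariant, it enters on-shell calculations of the two-body dynamics \cite{AHH,GOV,CCHK}, and for a black hole it can be compared with solutions of the Teukolsky equation. That comparison has been carried to high orders in spin at tree level, which is linear order in $G$ \cite{BGKV,BBITZ,Cangemi,BCPSS}.

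For generic bodies, Saketh and Vines \cite{SV} derived the tree amplitude from a worldline action through cubic order in spin, for arbitrary $C_2$ and $C_3$. Worldline calculations were later taken to fourth and fifth order in spin \cite{BenShahar,ScheopnerVines,HJMP}. Using on-shell recursion, Haddad \cite{Haddad} obtained expressions to all orders in spin that contain spurious poles. He removed these poles to all orders for the helicity-preserving amplitude, and through fifth order for the helicity-reversing one.

Work beyond tree level is more recent. The spinless amplitude was computed at order $G^2$ in Ref.~\cite{BCES}, and is now known to considerably higher orders \cite{BDHJ1,BMS,CIW}. Its comparison with phase shifts is simplest for the logarithm of the $S$-matrix \cite{DPV,BDHJ1}. For Kerr, Ref.~\cite{BDHJ2} matched a worldline action to the Teukolsky equation for all terms whose loop order and spin order add up to at most four. Carmi \cite{Carmi} determined the function space of the Kerr amplitude at all orders, and gave explicit results through order $G^7$ and quadratic order in spin. For generic bodies, order $G^2$ was studied at small angles in Ref.~\cite{Faraday}. The most complete result known to us is that of Akpinar \cite{Akpinar}, who computed the order-$G^2$ amplitude at all angles through fourth order in spin, by computer reduction of the loop integrals at each spin order.

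In this work we remove the restriction on the spin order at both order $G$ and order $G^2$, for arbitrary $C_n$. The main step is an integration formula that gives the principal value of the one-loop integral directly in terms of two unitarity cuts, whatever the degree of the numerator. No reduction order by order in spin is then needed. We use generalized unitarity \cite{BDDK}, and we parametrize the triangle cut by a circle as in Refs.~\cite{Forde,CachazoGuevara}.

\subsection{Summary of framework and results}
\label{summary}

The body is initially at rest, with mass $M$ and spin $M\va$. Its multipoles are collected in the series
\be
F(x)=\sum_{n\ge0}\frac{C_n}{n!}x^n,\qquad C_0=C_1=1,
\ee
so that $F=e^x$ for Kerr. A wave of frequency $\omega$ is scattered through an angle $0<\theta<\pi$, from wave vector $\vk$ to wave vector $\vl$. With $s=\sin(\theta/2)$ and $c=\cos(\theta/2)$, we choose axes such that
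\be
\vk=\omega(-s,0,c),\quad \vl=\omega(s,0,c),\quad \vq=\vl-\vk,\quad
\bm\varepsilon_\pm=\frac{(c,\pm i,s)}{\sqrt2},\quad \bm\zeta_\pm=\frac{(c,\pm i,-s)}{\sqrt2},
\label{frame}
\ee
and write $q=|\vq|=2\omega s$. An incident wave $\bm\varepsilon_+\bm\varepsilon_+e^{i\vk\cdot\bm x-i\omega t}$ produces the outgoing wave $\sum_\pm\mc M_{+\pm}\,\bm\zeta_\pm\bm\zeta_\pm\,e^{i\omega(r-t)}/(\omega r)$, as in Ref.~\cite{SV}. The amplitudes $\mc M_{--}$ and $\mc M_{-+}$ follow from $\mc M_{++}$ and $\mc M_{+-}$ by reflection in the scattering plane, $(a_x,a_y,a_z)\to(-a_x,a_y,-a_z)$. For a spinless particle the tree amplitudes are \cite{Peters,SV}
\be
\mc M^0_{++}=GM\omega\,\frac{c^4}{s^2},\qquad \mc M^0_{+-}=GM\omega\,s^2 .
\label{spinless}
\ee
Regarding $\mc M$ as an integral kernel on the sphere of directions, we define $\mc N$ by $\hat S=1+i\mc M/2\pi=\exp(i\mc N/2\pi)$. With a superscript $(n)$ denoting order $G^n$,
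\be
\mc N^{(1)}=\mc M^{(1)},\qquad
\mc M^{(2)}(\vl,\vk)=\mc N^{(2)}(\vl,\vk)+\frac{i}{4\pi}\sum_{\rm hel.}\int d\Omega_{\vp}\,\mc M^{(1)}(\vl,\vp)\,\mc M^{(1)}(\vp,\vk).
\label{defN}
\ee
All results hold order by order in the long-wavelength expansion, with the Wilson coefficients held fixed when powers of $G$ are counted.

\paragraph*{Order $G$.} Define $X=\va\cdot\vk$, $Y=\va\cdot\vl$, $W=\va\cdot\bm w$ and $V=\va\cdot\bm v$, where
\be
\bm w=\frac{2\omega[\omega(\vk+\vl)+i\,\vk\times\vl]}{4\omega^2-q^2}=\frac\omega c(0,is,1),\qquad
\bm v=-\frac{2\omega[\omega\vq+i\,\vk\times\vl]}{q^2}=-\frac\omega s(1,ic,0).
\label{wv}
\ee
These are the vectors $w_{\rm S}$ and $-w_{\rm O}$ of Ref.~\cite{SV}. We find
\be
\mc M^{(1)}_{+\pm}=\mc M^0_{+\pm}A_{+\pm}+\Delta_{+\pm}.
\label{tree}
\ee
Here $\Delta$ is a contact term, meaning the vertex of a worldline coupling quadratic in the curvature. It is independent data about the body and includes its tidal coefficients.

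For the helicity-preserving factor, let $g=F'-F$ and
\be
\Phi(z)=F(X-z)F(Y-z)-z\,g(X-z)\,g(Y-z)\equiv\Phi_0+\Phi_1z+\Phi_2z^2+z^3\Phi_{\rm r}(z).
\ee
Then $A_{++}$ is the quartic polynomial in $W$ that interpolates $\Phi$ at the nodes $0,0,0,X,Y$:
\be
A_{++}=\Phi_0+\Phi_1W+\Phi_2W^2+W^3\,\frac{(W-Y)\Phi_{\rm r}(X)-(W-X)\Phi_{\rm r}(Y)}{X-Y}.
\label{App}
\ee
For the helicity-reversing factor, let $x_1=X$ and $x_2=-Y$. Then
\be
A_{+-}=F(x_1+x_2)+R\,(B_0+VB_1),\qquad R=x_1x_2-V(x_1+x_2)+\omega^2a^2,
\label{Apm}
\ee
\be
B_0=\frac{F(x_1)F(x_2)-F(x_1+x_2)}{x_1x_2},\qquad
B_1=\frac{F'(x_1)F'(x_2)-F(x_1)F(x_2)+(x_1+x_2)B_0}{x_1x_2}.
\label{B01}
\ee
All the quotients are power series. As noted above, a local helicity-preserving amplitude was already given to all orders in Ref.~\cite{Haddad}, and similar entire functions appear for Kerr in Ref.~\cite{Cangemi}. We include Eq.~\eqref{App} because it is needed at the next order. To our knowledge Eq.~\eqref{Apm} is new beyond fifth order in spin.

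\paragraph*{Order $G^2$.} Introduce the complex null vectors and the function
\be
\vel_{1,2}=\omega s\,(1,\mp i\cos\psi,\pm i\sin\psi),\qquad \beta=c+\cos\psi+is\sin\psi,
\label{circle}
\ee
and let $\langle\cdots\rangle=\int_0^{2\pi}(\cdots)\,d\psi/2\pi$. Our main result is
\begin{subequations}
\label{main}
\begin{align}
\mc N^{(2)}_{++}&=2\pi GM\omega\,\mc M^{(1)}_{++}-\frac{\pi(GM\omega)^2}{4s}
\left\langle\frac{\beta^4\,F(\va\cdot\vel_1)\,F(-\va\cdot\vel_2)}{1-c^2\cos^2\psi}\right\rangle,
\label{mainpp}\\
\mc N^{(2)}_{+-}&=2\pi GM\omega\,\mc M^{(1)}_{+-}-2\pi(GM\omega)^2s^3
\left\langle\frac{F(-\va\cdot\vel_1)\,F(-\va\cdot\vel_2)}{1-c^2\cos^2\psi}\right\rangle .
\label{mainpm}
\end{align}
\end{subequations}
It holds for all $C_n$ and all $\Delta$, and the contact terms enter only through $\mc M^{(1)}$. At each order in spin the averages are finite sums, which we evaluate below. One consequence is that, for $\va\ne0$,
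\be
\mc N^{(2)}_{+-}\equiv0\quad\Longleftrightarrow\quad C_n=1\ \text{for all }n\ \text{ and }\ \Delta_{+-}=0 .
\label{nohair}
\ee
The vanishing for a Kerr black hole is known from the Teukolsky--Starobinsky identities \cite{Carmi}. Equation~\eqref{nohair} supplies the converse.

Section~\ref{setup} describes the action and the perturbation theory. In Sec.~\ref{order1} we derive the tree amplitudes from the recoil and precession of the body. In Sec.~\ref{order2} we derive Eqs.~\eqref{main}. In Sec.~\ref{results} we evaluate the averages, compare with known limits, and prove Eq.~\eqref{nohair}. We conclude in Sec.~\ref{conclusion}. The Appendix contains the comparison with Ref.~\cite{SV}.

\section{Setup}
\label{setup}

\subsection{The worldline action}

We use the signature $(-,+,+,+)$ and set the speed of light to one. The body has a worldline $z^\mu(\tau)$, momentum $p_\mu$, spin tensor $S_{\mu\nu}$, and a body frame with angular velocity $\Omega^{\mu\nu}$. The timelike leg of that frame is $u^\mu=p^\mu/\sqrt{-p^2}$, and we impose $S^{\mu\nu}p_\nu=0$. In the rest frame, $S_{ij}=M\epsilon_{ijk}a_k$. The action is
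\be
S=\int d\tau\left[p_\mu\dot z^\mu+\tfrac12S_{\mu\nu}\Omega^{\mu\nu}-\lambda\big(m-\sqrt{-p^2}\big)\right],
\label{action}
\ee
where $\lambda$ is a Lagrange multiplier and the mass function contains the multipole couplings of Ref.~\cite{LeviSteinhoff},
\be
m=M-M\sum_{n\ge2}\frac{C_n}{n!}\sum_\pm(\mp i\,a\cdot\nabla)^{n-2}\,\mc E^\pm_{\mu\nu}\,a^\mu a^\nu+O(R^2).
\ee
The derivatives act on the curvature only. The tensors $\mc E^\pm$ are the two chiral parts of the tidal field $R_{\mu\alpha\nu\beta}u^\alpha u^\beta$, labelled so that a wave of helicity $\pm2$ has only $\mc E^\pm$. The $O(R^2)$ terms are arbitrary parity-even scalars built from $u$, $a$ and at least two curvature tensors with any number of derivatives.

In flat space and in the gauge $\lambda=1$, the motion is $\dot z^\mu=u^\mu$ with $u$ and $a$ constant. The Poisson brackets are those of the relativistic top \cite{HansonRegge}. We need only the following ones, evaluated in the rest frame:
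\be
\{z^\mu,u^\nu\}=\frac{\eta^{\mu\nu}+u^\mu u^\nu}{M},\qquad
\{z_i,z_j\}=\{a_i,a_j\}=\frac{\epsilon_{ijk}a_k}{M},\qquad \{z_i,a_j\}=0 .
\label{brackets}
\ee
The momentum commutes with itself and with $a$.

\subsection{Coupling to a plane wave and the stationary field}

Consider a vacuum perturbation $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}=e_\mu e_\nu e^{iK\cdot x}$, with $K^2=e\cdot K=e^2=0$ and $K$ possibly complex. Its helicity is $2\sigma$, with $\sigma=\pm1$, if
\be
\bm K\times\bm e=-i\sigma\bm E,\qquad \bm E\equiv K^0\bm e+(e\cdot u)\bm K .
\label{helicity}
\ee
The vector $\bm E$ is gauge invariant.

Now take $K\cdot u=0$. The mass and spin terms of the stress tensor are $T^{00}=M\delta^3(\bm x)$ and $T^{0i}=-\frac12M\epsilon_{ijk}a_j\partial_k\delta^3(\bm x)$. They contribute $\frac12M[(e\cdot u)^2+i(e\cdot u)\,\va\cdot(\bm K\times\bm e)]$ to the Lagrangian $\frac12\int h_{\mu\nu}T^{\mu\nu}d^3x$. The multipole terms follow from $\mc E^\sigma_{\mu\nu}a^\mu a^\nu=\frac12(e\cdot u)^2(a\cdot K)^2e^{iK\cdot z}$. Using Eq.~\eqref{helicity}, the complete linear coupling is
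\be
L_1=\tfrac12M\,(e\cdot u)^2F(\sigma\,a\cdot K)\,e^{iK\cdot z}\qquad(K\cdot u=0).
\label{threept}
\ee

The same coupling determines the stationary field of the body. Its Fourier component with wave vector $\vel$ is $16\pi G(T_{\mu\nu}-\frac12\eta_{\mu\nu}T)/\vel^2$. Let $e_\pm$ be the helicity vectors for the four-vector $(0,\vel)$ at $\vel^2=0$, with $e_+\cdot e_-=1$. Up to a gauge transformation, the residue at $\vel^2=0$ is
\be
16\pi GM\sum_\sigma(e_{-\sigma}\cdot u)^2F(\sigma\va\cdot\vel)\,e_\sigma^\mu e_\sigma^\nu .
\ee
Here we applied Eq.~\eqref{threept} with $\bm K=-\vel$ and helicity $-2\sigma$. Since $u$ is orthogonal to $(0,\vel)$, we have $2(e_+\cdot u)(e_-\cdot u)=u^2=-1$. The helicity-$2\sigma$ part of the residue is therefore a plane wave with
\be
E_iE_j=4\pi GM\,F(\sigma\va\cdot\vel)\,\ell_i\ell_j .
\label{static}
\ee

\subsection{Perturbation theory}

We solve the classical equations to first order in the incident wave, with retarded propagators. As usual \cite{MPS}, the solution is a sum of tree diagrams made of graviton lines and connected pieces of worldline. We call each such piece a copy of the body. A diagram with $n$ copies is of order $G^n$.

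Integrals over spatial momenta are continued to $d$ dimensions, and scaleless integrals are set to zero. Any covariant continuation of the action in terms of $S^{\mu\nu}$ may be used, since $\mc N^{(2)}$ will turn out not to depend on it. At each order in the derivative expansion, all vertices are polynomials in the wave vectors.

\section{Response of the body and the amplitude at linear order in $G$}
\label{order1}

\subsection{Where the amplitude can be singular}

We take both gravitons to be incoming, with $k_1=(\omega,\vk)$ and $k_2=-(\omega,\vl)$. The helicity-preserving process has $(\sigma_1,\sigma_2)=(+,-)$, and the helicity-reversing process has $(+,+)$. We write $k_j$ in terms of complex spinors $|j]$ and $\langle j|$, such that a positive-helicity polarization vector is proportional to $|j]\langle\mu|$ for a reference spinor $\mu$. Energy conservation, $(k_1+k_2)\cdot u=0$, defines a nondegenerate quadric in the eight spinor components. Such a quadric is a normal variety, so a rational function on it with no poles in codimension one is a polynomial.

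Three kinds of diagram contribute to $\mc M^{(1)}/\omega$. The two-graviton vertex on the worldline has no poles. Graviton exchange has a simple pole at $q^2\propto\langle12\rangle[12]=0$. Excitation of the worldline gives at most a double pole at $\omega=0$. Poles that depend on the reference spinors cancel by gauge invariance. Any two of the loci $\langle12\rangle=0$, $[12]=0$ and $\omega=0$ meet in codimension two. It is therefore enough to find the singular terms at a generic point of each locus. These fix the amplitude up to a polynomial.

In that polynomial, each graviton contributes four more spinors of one chirality than of the other. It is thus a product of two linearized Weyl spinors and some momenta, which is the vertex of an $O(R^2)$ term in the action. This is the contact term $\Delta/\omega$.

\subsection{Graviton exchange}

At $q^2=0$ the residue is the product of the coupling \eqref{threept}, with $K=k_1+k_2$, and a three-graviton amplitude. On $\langle12\rangle=0$ that amplitude is nonzero only for incoming helicities $(+,+,-)$, and on $[12]=0$ only for $(-,-,+)$. So at most one helicity is exchanged on each branch, and the residue is the spinless one times a single factor of $F$. As $a\cdot K=X-Y$, we obtain
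\be
\frac{\mc M^{(1)}_{++}}{\mc M^0_{++}}\to
\begin{cases}F(Y-X),&\langle12\rangle=0,\\ F(X-Y),&[12]=0,\end{cases}
\qquad\quad
\frac{\mc M^{(1)}_{+-}}{\mc M^0_{+-}}\to F(X-Y),\quad\langle12\rangle=0 .
\label{tpole}
\ee
The amplitude $\mc M^{(1)}_{+-}$ has no pole at $[12]=0$.

\subsection{Recoil and precession}

The pole at $\omega=0$ comes from the motion that one wave induces and the other wave detects. It can be expressed as a Poisson bracket, as in Ref.~\cite{KKKL}.

We use tetrad components of $p$ and $S$, so that the constraints do not involve the metric. In the terms linear in $h_{\mu\nu}$, the velocity $\dot z$ can be replaced by $u$ through a redefinition of the worldline variables. This changes only the two-graviton vertex. Wave $j$ then adds to the Lagrangian a function $\frac12MO_j$ on the flat phase space. Under the free motion, $O_j$ oscillates with the frequency $\omega_j=-k_j\cdot u$, which is itself a function on phase space. The change in $O_2$ caused by wave 1 is
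\be
\delta O_2(\tau)=-\frac M2\int^\tau d\tau'\,\{O_2(\tau),O_1(\tau')\}=\frac{iM}2\left\{\frac{O_1}{\omega_1},O_2\right\}.
\label{peierls}
\ee
Up to a constant that does not depend on the spin, this is the worldline-excitation diagram. It is evaluated at $\omega_1=-\omega_2=\omega$ after the bracket has been taken.

The singular part of Eq.~\eqref{peierls} depends only on the on-shell coupling \eqref{threept}. Indeed, a change $O_1\to O_1+\omega_1\tilde O_1$ adds a term that is regular at $\omega=0$. The same is true for $O_2$, because
\be
\{O_1/\omega_1,O_2\}=-\{O_1,O_2/\omega_2\}\qquad\text{at }\omega_1+\omega_2=0 .
\ee
This identity states that the $\tau$ derivative of $\{O_1/\omega_1,O_2/\omega_2\}$, which oscillates with frequency $\omega_1+\omega_2$, vanishes. Terms in $O_j$ proportional to $\sqrt{-p^2}-M$ also give regular contributions, since the bracket with $\sqrt{-p^2}$ supplies a factor of $\omega$. We may therefore take
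\be
O_j=O_j^0F_j,\qquad O_j^0=(e_j\cdot u)^2e^{ik_j\cdot z},\qquad F_j=F(\sigma_j\,a\cdot k_j).
\ee

By Eq.~\eqref{brackets}, $\{k_1\cdot z,a\cdot k_2\}$ and $\{k_2\cdot z,a\cdot k_1\}$ are $O(\omega)$, so they do not contribute to the pole. The remaining brackets give
\be
\left\{\frac{O_1}{\omega_1},O_2\right\}=F_1F_2\left\{\frac{O^0_1}{\omega_1},O^0_2\right\}_{a=0}
+O_1^0O_2^0\,\frac{\va\cdot(\vk_1\times\vk_2)}{M\omega}\left(\sigma_1\sigma_2F_1'F_2'-F_1F_2\right)+O(\omega^0).
\ee
The term $F_1'F_2'$ comes from $\{a_i,a_j\}$, and the term $-F_1F_2$ comes from $\{z_i,z_j\}$. The bracket at $a=0$ is the singular part of the spinless amplitude. Its leading term is $-iO_1^0O_2^0\,\vk_1\cdot\vk_2/(M\omega^2)$. Dividing by the spinless amplitude and using $\vk\cdot\vl=\omega^2-q^2/2$, we find
\be
\frac{\mc M^{(1)}}{\mc M^0}=F_1F_2+U\left(\sigma_1\sigma_2F_1'F_2'-F_1F_2\right)+O(\omega^2),\qquad
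U=-\frac{2i\omega\,\va\cdot(\vk\times\vl)}{q^2}.
\label{wpole}
\ee

\subsection{Solving the constraints}

We now show that Eqs.~\eqref{App} and \eqref{Apm} satisfy Eqs.~\eqref{tpole} and \eqref{wpole}, and produce no other poles.

The four-vectors $(\omega,\bm w)$ and $(\omega,\bm v)$ are null, and both $\bm w-\vk$ and $\bm v-\vk$ are proportional to $\bm\varepsilon_+$. Both four-vectors therefore have the form $|1]\langle\mu|$. The first is orthogonal to $k_2$, so $\langle\mu|\propto\langle2|$. The second is orthogonal to $(\omega,-\vl)$, so $\langle\mu|\propto[2|u$. Up to constant factors,
\be
W\propto\omega\frac{\langle2|a|1]}{\langle2|u|1]},\qquad V\propto\omega\frac{[1|a\,u|2]}{[12]},\qquad
\frac{\mc M^0_{++}}\omega\propto\frac{\langle2|u|1]^4}{\omega^2\langle12\rangle[12]},\qquad
\frac{\mc M^0_{+-}}\omega\propto\frac{[12]^3}{\omega^2\langle12\rangle}.
\ee
It follows that $\mc M^0_{++}W^j$ has only the allowed poles for $j\le4$, and $\mc M^0_{+-}V^j$ has only the allowed poles for $j\le3$. Our $A_{++}$ has degree four in $W$ and our $A_{+-}$ has degree two in $V$, so neither produces a spurious pole. From Eq.~\eqref{wv}, both $W$ and $V$ equal $U+O(\omega^2)$ near $\omega=0$.

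For the helicity-preserving case, $W=X$ on $\langle12\rangle=0$ and $W=Y$ on $[12]=0$. Since $g(0)=0$, the interpolation gives $A_{++}=\Phi(X)=F(Y-X)$ and $A_{++}=\Phi(Y)=F(X-Y)$ on these two loci. Moreover
\be
\Phi_0=F(X)F(Y),\qquad \Phi_1=-F(X)F(Y)-F'(X)F'(Y),
\ee
which is Eq.~\eqref{wpole} with $\sigma_1\sigma_2=-1$.

For the helicity-reversing case, we first check that $B_0$ and $B_1$ are power series. The numerator of $B_0$ vanishes when $x_1=0$ or $x_2=0$. Also $x_2B_0(0,x_2)=F(x_2)-F'(x_2)$, because $C_1=1$. So the numerator of $B_1$ vanishes at $x_1=0$, and by symmetry at $x_2=0$. Next, substituting the components \eqref{frame} and \eqref{wv} gives the identity
\be
R=s^2(\omega^2a^2-V^2).
\label{gram}
\ee
On $\langle12\rangle=0$ we have $s^2=q^2/4\omega^2=0$ with $V$ finite, so $R=0$ and Eq.~\eqref{tpole} holds. Near $\omega=0$,
\be
A_{+-}=F(x_1+x_2)+x_1x_2B_0+V\left[x_1x_2B_1-(x_1+x_2)B_0\right]+O(\omega^2).
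\ee
By Eq.~\eqref{B01}, this is Eq.~\eqref{wpole} with $\sigma_1\sigma_2=+1$. This completes the derivation of Eq.~\eqref{tree}.

The expressions $\mc M^0A$ are Hermitian and crossing symmetric. Hence $\Delta$ is the vertex of a real coupling, and we may use it to parametrize the $O(R^2)$ terms of the action. When $a$ is the only length in those terms, dimensional analysis shows that $\Delta$ begins at order $a^4$.

\section{Computation of the amplitude at second order in $G$}
\label{order2}

\subsection{The integrand}

The diagrams now contain two copies of the body. A graviton line has frequency $\omega$ if it lies on the path from the incident wave to the outgoing wave. Otherwise it is static. A static line that runs directly from one copy to the other gives a scaleless integral. The remaining diagrams fall into three classes:
\begin{enumerate}
\item[(i)] both copies are static sources, each emitting one graviton;
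\item[(ii)] one copy lies on the path, and the other is a static source attached to a cubic graviton vertex;
\item[(iii)] both copies lie on the path.
\end{enumerate}
Each diagram has at most one internal graviton of frequency $\omega$. We call its wave vector $\vp$, and label the static gravitons by $\vel_1=\vp-\vk$ and $\vel_2=\vl-\vp$. Then
\be
\mc M^{(2)}=\int\frac{d^dp}{(2\pi)^d}\,\frac{n(\vp)}{(D_0-i0)D_1D_2},\qquad
D_0=\vp^2-\omega^2,\quad D_1=\vel_1^2,\quad D_2=\vel_2^2 .
\label{integrand}
\ee
Here $n(\vp)$ is a polynomial at each order in the derivative expansion. Factors of $1/q^2$ and $1/\omega$ do not depend on $\vp$ and are included in it.

By the Ward identities, only physical polarizations cross an on-shell line. On the sphere $D_0=0$ we therefore have
\be
n(\vp)=\frac{4\pi}\omega D_1D_2\sum_{\rm hel.}\mc M^{(1)}(\vl,\vp)\,\mc M^{(1)}(\vp,\vk).
\label{scut}
\ee
Write $1/(D_0-i0)=\PV(1/D_0)+i\pi\delta(D_0)$. By Eq.~\eqref{scut}, the delta function gives exactly the last term of Eq.~\eqref{defN}. Hence $\mc N^{(2)}$ is the principal value of the integral \eqref{integrand}.

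\subsection{An integration formula}

We now show that, for every polynomial $n$,
\be
\lim_{d\to3}\PV\!\int\frac{d^dp}{(2\pi)^d}\frac{n(\vp)}{D_0D_1D_2}
=\frac{n(\vk)+n(\vl)}{16\,\omega q^2}+\frac1{8q}\left\langle\frac n{D_0}\right\rangle .
\label{master}
\ee
The average is taken over the circle \eqref{circle}, on which $D_1=D_2=0$. On this circle
\be
D_0=2\vk\cdot\vel_1=-2\omega^2s\,(s-ic\sin\psi),\qquad\left\langle\frac1{D_0}\right\rangle=-\frac1{\omega q}.
\label{D0}
\ee
In particular $D_0$ does not vanish there. We treat the integrals with one, two and three denominators in turn.

\paragraph*{One denominator.} A polynomial divided by $D_1$ or $D_2$ is scaleless, as is a polynomial alone. A polynomial divided by $D_0$ reduces to integrals $\PV\int_0^\infty dp\,p^{d-1+2j}/(p^2-\omega^2)$ with integer $j$. These are proportional to $\cot(\pi d/2)$ and vanish at $d=3$.

\paragraph*{Two denominators.} Let $P$ be a polynomial. In the integral of $P/(D_1D_2)$, we may average $P$ over rotations about the line through $\vp=\vk$ and $\vp=\vl$. The result is a polynomial in $D_1$ and $D_2$. Only its constant term contributes, because the other terms leave at most one denominator. At $d=3$ this constant is $\langle P\rangle$.

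In the integral of $P/(D_0D_1)$, we average instead over rotations about $\vk$. The result is a polynomial in $D_0$ and $D_1$, with constant term $P(\vk)$. The two scalar integrals converge in three dimensions, and we obtain
\begin{align}
\int\frac{d^3p}{(2\pi)^3}\frac P{D_1D_2}&=\frac{\langle P\rangle}{8q},\label{tri1}\\
\PV\!\int\frac{d^3p}{(2\pi)^3}\frac P{D_0D_1}&=\frac{P(\vk)}{8\pi^2\omega}\int_0^\infty\frac{d\ell}\ell\ln\left|\frac{\ell+2\omega}{\ell-2\omega}\right|=\frac{P(\vk)}{16\omega}.\label{tri2}
\end{align}
The integral of $P/(D_0D_2)$ follows by replacing $\vk$ with $\vl$.

\paragraph*{Three denominators.} The scalar integral has zero principal value at $d=3$, as is familiar from Coulomb scattering \cite{Dalitz}. To see this, put $\vel_1=\bm x/\bm x^2$ and $\bm x=\vq/q^2+\bm y$. Using $2\vk\cdot\vq=-q^2$, we find $D_0=2\vk\cdot\bm y/\bm x^2$, $D_1=1/\bm x^2$ and $D_2=q^2\bm y^2/\bm x^2$. Symmetrizing under $\bm y\to-\bm y$ gives
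\be
\PV\!\int\frac{d^dp}{D_0D_1D_2}=\PV\!\int d^dy\;\frac{|\vq/q^2+\bm y|^{6-2d}-|\vq/q^2-\bm y|^{6-2d}}{4q^2\,\bm y^2\,(\vk\cdot\bm y)} .
\ee
The new integrand scales as $|\bm y|^{-2}$ at small $\bm y$ and as $|\bm y|^{2-2d}$ at large $\bm y$. The integral is therefore continuous near $d=3$, where its integrand vanishes.

\paragraph*{Assembling the pieces.} The components of $\vp$ in the scattering plane, and $\vp^2$ itself, are linear functions of $D_0$, $D_1$ and $D_2$. After averaging over the directions orthogonal to that plane, $n$ is thus a polynomial in the three $D$'s. Its coefficients are regular at $d=3$, where the average becomes the reflection $p_y\to-p_y$. All the integrals above are finite at $d=3$, so only the three-dimensional numerator matters. We write the averaged numerator as
\be
n_0+D_0P_0(D_0)+D_1P_1(D_1)+D_2P_2(D_2)+\cdots ,
\ee
where the omitted terms contain at least two different $D$'s. Neither these terms nor the constant $n_0$ contribute.

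The $P_0$ term is given by Eqs.~\eqref{tri1} and \eqref{D0}:
\be
\frac1{8q}\left\langle\frac{n-n_0}{D_0}\right\rangle=\frac1{8q}\left\langle\frac n{D_0}\right\rangle+\frac{n_0}{8\omega q^2}.
\ee
At $\vp=\vk$ we have $(D_0,D_1,D_2)=(0,0,q^2)$. By Eq.~\eqref{tri2}, the $P_2$ term therefore gives $P_2(q^2)/(16\omega)=[n(\vk)-n_0]/(16\omega q^2)$. In the same way, the $P_1$ term gives $[n(\vl)-n_0]/(16\omega q^2)$. The constant $n_0$ cancels in the sum, and Eq.~\eqref{master} follows.

\subsection{The two cuts}

The first term of Eq.~\eqref{master} involves only the forward limits of Eq.~\eqref{scut}. As $\vp\to\vk$ on the sphere, Eq.~\eqref{tree} shows that $D_1\mc M^{(1)}(\vp,\vk)$ tends to $4GM\omega^3$ if the helicity is preserved, and to zero otherwise. The limit $\vp\to\vl$ is similar. Hence
\be
n(\vk)=n(\vl)=16\pi GM\omega^2q^2\,\mc M^{(1)}(\vl,\vk),\qquad
\frac{n(\vk)+n(\vl)}{16\,\omega q^2}=2\pi GM\omega\,\mc M^{(1)} .
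\label{tail}
\ee
This is the familiar tail factor $1+\pi GM\omega$ \cite{GoldbergerRoss}, once for each wave. It is the all-orders counterpart of relations among one-loop coefficients found at fixed order in spin in Refs.~\cite{BCES,Akpinar}.

The second term involves only diagrams of class (i), since no others contain both static propagators. On the circle, they sum to the on-shell four-graviton amplitude, evaluated on the two waves and on two copies of the residue \eqref{static}. For incoming gravitons, that amplitude vanishes unless two have each helicity. For helicities $(+,+,-,-)$ it is \cite{BGK}
\be
\mc A_4=8\pi G\,\frac{[12]^4\langle34\rangle^4}{s_{12}s_{13}s_{14}}
=2048\pi G\,\frac{(\bm E_1\cdot\bm E_2)^2(\bm E_3\cdot\bm E_4)^2}{s_{12}s_{13}s_{14}},\qquad s_{ij}=-(K_i+K_j)^2 .
\label{A4}
\ee
We used $[12]^4=16(\bm E_1\cdot\bm E_2)^2$ and its conjugate. The overall sign is the one for which small-angle scattering is attractive.

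Three factors convert $\mc A_4$ to our normalization. A relativistic amplitude $\mc A$ for scattering off a fixed background corresponds to $\mc M=\omega\mc A/4\pi$. Each background leg carries $h_{\mu\nu}/\sqrt{32\pi G}$. The two identical sources give a factor of $1/2$. Since the average is invariant under $\vel_1\leftrightarrow\vel_2$, which is $\psi\to\psi+\pi$, we obtain
\be
\left\langle\frac n{D_0}\right\rangle=\frac{\omega}{256\pi^2G}\Big\langle\sum_{\rm hel.}\mc A_4\Big\rangle ,
\ee
where the sum runs over the helicities of the static gravitons. The incident wave has $\bm E=\omega\bm\varepsilon_+$, and the outgoing wave has $\bm E=-\omega\bm\zeta_\pm^*$. The denominator is
\be
s_{12}s_{13}s_{14}=-q^2(2\vk\cdot\vel_1)(2\vk\cdot\vel_2)=-16\omega^6s^4(1-c^2\cos^2\psi).
\ee
Inserting Eq.~\eqref{static} then gives
\be
\frac1{8q}\left\langle\frac n{D_0}\right\rangle=-\frac{\pi G^2M^2}{2\omega^2s^5}\left\langle\frac{\mc K}{1-c^2\cos^2\psi}\right\rangle ,
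\label{tcut}
\ee
with a numerator $\mc K$ that depends on the helicities.

If the helicity is preserved, the static gravitons have opposite helicities, and the positive one pairs with the incident wave:
\be
\mc K_{++}=(\bm\varepsilon_+\cdot\vel_1)^2(\bm\zeta_+^*\cdot\vel_2)^2F(\va\cdot\vel_1)F(-\va\cdot\vel_2)+(\vel_1\leftrightarrow\vel_2).
\ee
If the helicity is reversed, both static gravitons have negative helicity:
\be
\mc K_{+-}=(\bm\varepsilon_+\cdot\bm\zeta_-^*)^2(\vel_1\cdot\vel_2)^2F(-\va\cdot\vel_1)F(-\va\cdot\vel_2).
\ee
From Eqs.~\eqref{frame} and \eqref{circle},
\be
\bm\varepsilon_+\cdot\vel_1=\bm\zeta_+^*\cdot\vel_2=\frac{\omega s\beta}{\sqrt2},\qquad
\bm\varepsilon_+\cdot\bm\zeta_-^*=-s^2,\qquad \vel_1\cdot\vel_2=2\omega^2s^2 .
\ee
The two terms of $\mc K_{++}$ contribute equally to the average. Adding Eqs.~\eqref{tail} and \eqref{tcut} gives Eqs.~\eqref{main}.

\subsection{The iteration}

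The remaining term of Eq.~\eqref{defN} is fixed by the tree amplitude. It diverges at $\vp=\vk$ and $\vp=\vl$. Subtracting the limits found above, we can write
\be
\mc M^{(2)}=\mc N^{(2)}+i\varphi\,\mc M^{(1)}+\frac i{4\pi}\int d\Omega_{\vp}\left[\sum_{\rm hel.}\mc M^{(1)}(\vl,\vp)\mc M^{(1)}(\vp,\vk)-4GM\omega^3\Big(\frac1{D_1}+\frac1{D_2}\Big)\mc M^{(1)}(\vl,\vk)\right].
\label{full}
\ee
The constant $\varphi$ is real and does not depend on angles or helicities. It is the infrared-divergent phase of Ref.~\cite{Weinberg}, and it drops out of cross sections. The integrand in brackets grows at most as $1/|\vp-\vk|$ and $1/|\vp-\vl|$, so the integral converges on the two-sphere.

\section{Compton amplitudes}
\label{results}

\subsection{Evaluating the averages}

Define the Fourier coefficients
\be
F(\va\cdot\vel_1)F(-\va\cdot\vel_2)=\sum_j\phi_j\,e^{ij\psi},\qquad
F(-\va\cdot\vel_1)F(-\va\cdot\vel_2)=\sum_j\tilde\phi_j\,e^{ij\psi}.
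\ee
At order $a^n$ only $|j|\le n$ occurs, and $\tilde\phi_j$ vanishes for odd $j$. With $\xi=e^{i\psi}$ and $\rho=c/(1+s)<1$, we have
\be
\beta=\frac{(1+s)(\xi+\rho)^2}{2\xi},\qquad 1-c^2\cos^2\psi=\frac{(1+s)^2}4(1-\rho^2\xi^2)(1-\rho^2\xi^{-2}).
\ee
Thus $s/(1-c^2\cos^2\psi)=\sum_{j\ \rm even}\rho^{|j|}\xi^j$, and the helicity-reversing result becomes
\be
\mc N^{(2)}_{+-}=2\pi GM\omega\Big[\mc M^{(1)}_{+-}-\mc M^0_{+-}\sum_j\rho^{|j|}\tilde\phi_j\Big].
\label{Npm}
\ee

In the helicity-preserving case the weight is
\be
\frac{\beta^4}{1-c^2\cos^2\psi}=\frac{(1+s)^2}4\,\frac{(\xi+\rho)^7}{\xi^2(\xi-\rho)(1-\rho^2\xi^2)}.
\ee
Inside the unit circle it has poles at $\xi=\rho$ and $\xi=0$. At the first pole, $\vel_1=\vl-\bm w$ and $\vel_2=\bm w-\vk$. For the second pole we put $\xi=\rho\eta$ and expand
\be
\frac{(1+\eta)^7}{(1-\eta)(1-\rho^4\eta^2)}=\sum_{j\ge0}\gamma_j\eta^j=1+8\eta+(29+\rho^4)\eta^2+(64+8\rho^4)\eta^3+\cdots .
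\ee
The two residues give
\be
\mc N^{(2)}_{++}=2\pi GM\omega\Big[\mc M^{(1)}_{++}-\mc M^0_{++}F(X-W)F(Y-W)\Big]
+\frac{\pi(GM\omega)^2(1-s)^2}{16s}\sum_{j\le2}\gamma_{2-j}\,\rho^j\phi_j .
\label{Npp}
\ee
From fifth order in spin, the two terms are separately singular at $\theta=\pi$. Their sum is regular there, as Eq.~\eqref{mainpp} shows.

For Kerr multipoles, write $a_z+ia_y=a_\perp e^{i\alpha}$, so that $qa_\perp=|\va\times\vq|$. The generating function of the Bessel functions gives $\phi_j=J_j(|\va\times\vq|)e^{-ij\alpha}$, while $\tilde\phi_j=e^{X-Y}\delta_{j0}$ and $B_0=B_1=0$. To all orders in spin we then have
\begin{subequations}
\label{kerr}
\begin{align}
\mc N^{(2)}_{++}&=2\pi GM\omega\Big[\mc M^{(1)}_{++}-\mc M^0_{++}e^{X+Y-2W}\Big]
+\frac{\pi(GM\omega)^2(1-s)^2}{16s}\sum_{j\le2}\gamma_{2-j}\,(\rho e^{-i\alpha})^jJ_j(|\va\times\vq|),\label{kerrpp}\\
\mc N^{(2)}_{+-}&=2\pi GM\omega\,\Delta_{+-}.
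\end{align}
\end{subequations}
The tree amplitude of a black hole is the exponential through order $a^4$ \cite{BGKV}, so the bracket in Eq.~\eqref{kerrpp} begins at order $a^5$.

\subsection{Comparison with known limits}

Through linear order in spin, the result does not depend on the $C_n$. Omitting contact terms, Eq.~\eqref{Npm} gives $\mc N^{(2)}_{+-}=0$, and Eq.~\eqref{Npp} gives
\be
\frac{\mc N^{(2)}_{++}}{\pi(GM\omega)^2}=\frac{(1-s)^2(15+28s+15s^2)}{8s(1+s)^2}
+\frac{\omega(1-s)^2}{2\rho}\Big[\rho^2(a_z-ia_y)-(8+\rho^4)(a_z+ia_y)\Big]+O(a^2).
\label{low}
\ee
The phase shifts $2\delta_{\ell m}$ are the diagonal elements of $\mc N/2\pi$ in the basis of spin-weighted harmonics, with $m$ the angular momentum along $\va$. For $\ell=2$, the states of helicity 2 along $\vk$ and $\vl$ have overlap $c^4$, and the matrix element of $\va\cdot\bm J$ between them is $2c^4W/\omega$. Projecting with these two functions, we obtain
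\be
2\delta^{(2)}_{2m}=4\int_0^1ds\,s\,c^4\,\mc N^{(2)}_{++}\Big|_{a=0}
+\frac43\,ma\int_0^1ds\,s\,c^3\Big(\frac\partial{\partial a_z}-is\frac\partial{\partial a_y}\Big)\mc N^{(2)}_{++}\Big|_{a=0}.
\ee
In units of $\pi(GM\omega)^2$, the first term is $\frac12\int_0^1(1-s)^4(15+28s+15s^2)\,ds$, and the second is $-\frac{16}3ma\omega\int_0^1s\,c^6\,ds$. Hence
\be
2\delta^{(2)}_{2m}=\pi(GM\omega)^2\left(\frac{214}{105}-\frac23\,ma\omega\right)+O(a^2).
\ee
In black hole perturbation theory this part of the phase shift is $\pi(\ell-\nu)$, where $\nu$ is the renormalized angular momentum \cite{MST,BBITZ}. Its known expansion for $\ell=2$ is $\nu=2-(GM\omega)^2(\frac{214}{105}-\frac23ma\omega)+\cdots$ \cite{MST,ILPZ}, in agreement with our result. This tests the formula at finite angles.

Higher orders in spin can be tested at small angles. Take Kerr multipoles and $a_z=0$, and let $s\to0$ at fixed $qa$. Then $\rho\to1$ and $(\gamma_0,\dots,\gamma_6)=(1,8,30,72,129,192,256)$. Through order $a^4$, Eq.~\eqref{kerrpp} becomes
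\be
\mc N^{(2)}_{++}\to\frac{\pi G^2M^2\omega^3}{8q}\sum_n\frac{t_n}{n!}\Big(\frac{-iqa_y}2\Big)^n,\qquad
t_n=\sum_j\binom nj\gamma_{2-n+2j},
\ee
with $(t_0,\dots,t_4)=(30,80,190,432,956)$ and $\gamma_j=0$ for $j<0$. The eikonal phase $\chi$ is defined by $\mc N=(\omega^2/2\pi)\int d^2b\,e^{-i\vq\cdot\bm b}\chi$. When the spin is aligned with the orbital angular momentum, it is
\be
\chi^{(2)}=\frac{\pi G^2M^2\omega}{8b}\sum_nt_n\Big(\frac{-a}{2b}\Big)^n
=\pi G^2M^2\omega\left(\frac{15}{4b}-\frac{5a}{b^2}+\frac{95a^2}{16b^3}-\frac{27a^3}{4b^4}+\frac{239a^4}{32b^5}+\cdots\right).
\ee
This agrees with Eq.~(29) of Ref.~\cite{Akpinar}. We have not compared with the finite-angle expressions in the ancillary files of that paper.

\subsection{Helicity reversal and the Kerr multipoles}

A body whose multipoles differ from those of Kerr reverses the helicity at order $G^2$. For example, at order $a^2$ and without contact terms, Eq.~\eqref{Npm} gives
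\be
\mc N^{(2)}_{+-}=2\pi(GM\omega)^2(C_2-1)\,\omega^2s^2\left[(a_x+ica_y)^2-\frac{s^2(a_z^2+s\,a_y^2)}{1+s}\right].
\ee
The pole at $s=-1$ cannot be cancelled by any contact term. The same mechanism proves Eq.~\eqref{nohair}, as we now show.

If $F=e^x$ and $\Delta_{+-}=0$, then $\mc N^{(2)}_{+-}=0$ by Eqs.~\eqref{kerr}. Conversely, suppose that $\mc N^{(2)}_{+-}$ vanishes for all frequencies, angles and spin directions. Then
\be
\mc M^{(1)}_{+-}/\mc M^0_{+-}=\sum_j\rho^{|j|}\tilde\phi_j .
\label{cond}
\ee
We hold the components of $\va$ fixed and continue in $\theta$. At each order in $\omega$, the left side is holomorphic wherever $s\ne0$. This is because $V$ is singular only at $s=0$, and $\Delta_{+-}$ is a polynomial in the vectors \eqref{frame}.

Assume that $n\ge2$ is the smallest index with $C_n\ne1$, and choose $a_z=0$ and $a_xa_y\ne0$. At order $\omega^n$, the right side of Eq.~\eqref{cond} is a term of $e^{X-Y}$ plus
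\be
\frac{2(C_n-1)(-\omega s)^n}{n!}\sum_{j\ \rm even}\rho^{|j|}\left\langle e^{-ij\psi}(a_x-ia_y\cos\psi)^n\right\rangle .
\ee
The sum is a polynomial in $\rho^2=(1-s)/(1+s)$ whose coefficients do not depend on $\theta$. Its degree is exactly $\lfloor n/2\rfloor\ge1$, since its leading coefficient is $2(-ia_y/2)^n$ for even $n$ and $2na_x(-ia_y/2)^{n-1}$ for odd $n$. The right side therefore has a pole at $\theta=-\pi$, where the left side is regular. This is a contradiction, so all $C_n=1$. Equations~\eqref{kerr} then give $\Delta_{+-}=0$.

\section{Conclusion}
\label{conclusion}

In this work we obtained the classical gravitational Compton amplitude of a body with arbitrary spin-induced multipoles, through order $G^2$ and to all orders in spin. The tree amplitudes follow from the graviton-exchange poles and one Poisson bracket. At order $G^2$, the logarithm of the $S$-matrix is the tree amplitude times a tail factor, plus the average of a triangle cut over a circle. Its helicity-reversing part vanishes only for Kerr multipoles.

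Two things are left open. The contact terms $\Delta$ are properties of the body, and must be fixed by a matching calculation. Once they are known at tree level, Eqs.~\eqref{main} give their effect at the next order with no further integration. Also, we have reduced the iteration term in Eq.~\eqref{full} to a convergent integral over the sphere, but have not evaluated it in closed form.

The integration formula \eqref{master} uses only the fact that the numerator is a polynomial. It therefore applies equally to scalar and electromagnetic waves, and to stationary sources without axial symmetry. A natural next question is whether a similar formula exists at order $G^3$, where ultraviolet divergences and the running of the contact terms must be included.

\appendix

\section{Tree amplitudes through cubic order in spin}

Let $\kappa_n=C_n-1$, so that $g(x)=\kappa_2x+O(x^2)$. The interpolation \eqref{App} reproduces polynomials of degree at most four, so $A_{++}=\Phi(W)+O(a^5)$. With $x=X-W$ and $y=Y-W$,
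\be
A_{++}=e^{x+y}+\frac{\kappa_2}2(x^2+y^2)+\frac{\kappa_2}2xy(x+y)-\kappa_2^2\,xyW+\frac{\kappa_3}6(x^3+y^3)+O(a^4).
\ee
This is the helicity-preserving result of Ref.~\cite{SV}.

For the other amplitude, let $\Sigma=x_1+x_2$. Expanding Eq.~\eqref{B01} gives $B_0=-\kappa_2+\frac12(\kappa_2-\kappa_3)\Sigma+O(a^2)$ and $B_1=\kappa_2^2+3\kappa_2-\kappa_3+O(a)$. Therefore
\be
A_{+-}=e^\Sigma+\frac{\kappa_2}2\Sigma^2+\frac{\kappa_3}6\Sigma^3
+R\left[-\kappa_2+\frac{\kappa_2-\kappa_3}2\Sigma+(\kappa_2^2+3\kappa_2-\kappa_3)V\right]+O(a^4).
\label{cubic}
\ee
In our variables, and with $Q=(V-x_1)(V-x_2)$, the helicity-reversing result of Ref.~\cite{SV} reads
\begin{align}
e^\Sigma&+\frac{\kappa_2}{2c^2}\Big\{\Sigma^2-s^2\big[(x_1+V)^2+(x_2+V)^2-4V^2\big]\Big\}
-\frac{s^2}{c^2}\,Q\left[\frac{\kappa_2}2(\Sigma+6V)+\kappa_2^2V\right]\nonumber\\
&+\frac{\kappa_3}{6c^2}\Big\{\Sigma^3-s^2\big[(x_1+V)^3+(x_2+V)^3-8V^3\big]\Big\}.
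\end{align}
The square brackets inside the braces equal $\Sigma^2-2Q$ and $\Sigma^3-3Q(\Sigma+2V)$, respectively. Equation~\eqref{gram} gives $s^2Q/c^2=-R$. With these substitutions the expression reduces to Eq.~\eqref{cubic}.

\end{document}
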